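# Optimal regularity of critical points of the paraboloid convolution and k-plane inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Xue proved smoothness and a small gain in decay for solutions of the Euler–Lagrange equation for convolution with the paraboloid in $\mathbb R^d$. We determine the optimal regularity in every dimension. For odd $d$, all critical points are real analytic, including at infinity. For even $d$, all are $C^{d-1,1}$ and some are not $C^d$. For $d\ge4$ there are infinitely many sign-changing critical points. For every endpoint $k$-plane inequality, all critical points satisfy the sharp decay bound, and the nonnegative ones are extremizers.

## 1. Introduction

Let $d\ge2$ and $p_0=(d+1)/d$, and let
$$Tf(x)=\int_{\mathbb R^{d-1}}f(x'-t,x_d-|t|^2)\,dt .$$
Functions are complex-valued unless stated otherwise. The critical points of $\|Tf\|_{d+1}/\|f\|_{p_0}$ are the nonzero solutions $f\in L^{p_0}$, with $\lambda>0$, of
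$$f=\lambda N\big(T^*N(Tf)\big),\qquad N(z)=|z|^{d-1}z. \tag{1}$$
We also consider (1) with $N(z)=z^d$. The *polynomial case* means that $d$ is odd or $N(z)=z^d$.

### Previous results

- Christ and Xue [CX, Theorem 1.1] proved, in the polynomial case, that solutions are $C^\infty$, have bounded derivatives, and satisfy $(1+|x|)^\delta\nabla^jf\in L^{p_0}$ for some $\delta>0$. Their arXiv statement also includes complex critical points for even $d$, but the proof uses multilinearity. Theorem 1(c) shows that this part of the statement is false.
- Christ [C2] found all extremizers. He deduced from [CX] sharp decay and an asymptotic expansion at infinity for critical points, and left their classification open.
- Drouot [Dr] and Flock [F1] found the extremizers of the endpoint $k$-plane inequalities. Flock [F2] extended the conclusions of [CX] to $k$-plane inequalities whose Euler–Lagrange equation is polynomial.
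- Galanos [Ga] proved a sharp lower bound for nonnegative radial critical points of the planar Radon functional. He lists as open whether nonnegative critical points must be extremizers.
- Milman, Shabelman and Yehudayoff [MSY] proved that the bounded solutions of the intersection body equation $I^2K=cK$ are ellipsoids. This is the nonnegative, bounded, hyperplane case of equation (4) below. Lin [L] treated lower-dimensional sections with a subcritical exponent, where the solutions are balls.

### New results

Put $A(x)=(x',\,x_d+|x'|^2,\,1)\in\mathbb R^{d+1}$. The *lift* of $f$ is the even function $F$, homogeneous of degree $-d$, with $f=F\circ A$. Regularity of $F$ on the unit sphere expresses regularity of $f$ both on $\mathbb R^d$ and at infinity. Functions may be modified on null sets.

**Theorem 1.** Let $d\ge2$ and $\lambda\in\mathbb C$, and let $f\in L^{p_0}$ solve (1).

(a) In the polynomial case, $F$ is real analytic on $\mathbb R^{d+1}\setminus\{0\}$, and there is $C=C(f)$ such that
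$$|\partial^\alpha f(x)|\le C^{|\alpha|+1}\,\alpha!\,|A(x)|^{-d}\qquad\text{for all }\alpha,\ x. \tag{2}$$

(b) If $d$ is even and $N(z)=|z|^{d-1}z$, then $F$ is $C^{d-1,1}$ on the sphere, and (2) holds a.e. for $|\alpha|\le d$.

(c) For every even $d$ there is a critical point that is not in $C^d(\mathbb R^d)$.

(d) If $f\ge0$ and $f\ne0$, then $f(x)=|MA(x)|^{-d}$ for some $M\in GL_{d+1}(\mathbb R)$. Thus $f$ is an extremizer.

Part (a) contains the Christ–Xue theorem, with any $\delta<d/(2d+2)$, because $|x|\le C|A(x)|^2$. It also shows that Christ's expansion converges, since $F(w,1)=|w|^{-d}F(w/|w|,1/|w|)$. The weight $|A|^{-d}$ is optimal by (d). It is comparable to the weight $\upsilon_*$ of [CX], so both halves of the conjecture in [CX] hold in every dimension, with $\upsilon$ corrected to $\upsilon_*$.

Let $R$ be the Funk transform on the sphere. If $F$ is the lift of a critical point, so is $N(RF)$; see Section 2.

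**Theorem 2.** (a) For every $d\ge4$ there is a sequence of real sign-changing critical points whose critical values are positive and tend to $0$.

(b) Let $d$ be even and let $f$ be a real critical point. If $F$ and $N(RF)$ are both $C^\infty$ on the sphere, then $f$ is an extremizer. Consequently, for every even $d\ge4$, some real critical point is not in $C^\infty(\mathbb R^d)$.

Finally, let $T_kf(\pi)=\int_\pi f$ be the $k$-plane transform on $\mathbb R^d$.

**Theorem 3.** Let $1\le k\le d-1$, and let $f$ be a critical point of $\|T_kf\|_{d+1}/\|f\|_{(d+1)/(k+1)}$. Write $f(x)=F(x,1)$, with $F$ even and homogeneous of degree $-k-1$.

(a) $F$ is continuous on the sphere. In particular $|f(x)|\le C(1+|x|)^{-k-1}$.

(b) If $d$ and $(k+1)/(d-k)$ are odd integers, then $F$ is real analytic on the sphere.

(c) If $f\ge0$, then $F(w)=|Mw|^{-k-1}$ for some $M\in GL_{d+1}(\mathbb R)$. Thus $f$ is an extremizer.

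Theorem 1(d), which is equivalent to the case $k=d-1$ of Theorem 3(c), can also be obtained by combining [C2] with [MSY]. To our knowledge the following are new: analyticity, Theorem 1(b) and (c), Theorem 2, and Theorem 3 for $k\le d-2$. The examples in Theorem 1(c) are complex-valued unless $d=4$. We do not decide whether real sign-changing critical points exist for $d=2,3$.

## 2. Passage to the sphere

Fix $k$ and put
$$n=d+1,\qquad m=k+1,\qquad p=\frac nm,\qquad a=\frac1{p-1}=\frac m{n-m}.$$
Let $S$ be the unit sphere in $\mathbb R^n$, and let $\mathrm{Gr}$ be the Grassmannian of $m$-dimensional subspaces. Both carry their invariant probability measures. Let $RF(E)$ be the mean of $F$ over $S\cap E$. The adjoint $R^*H(\omega)$ is the mean of $H$ over the subspaces containing $\omega$. These operators are contractions on every $L^r$, preserve continuity, and commute with rotations. The letters $c,C$ denote positive constants that may change.

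We use central projection in the following form. Suppose $H$ is even and homogeneous of degree $-j$ on a $j$-dimensional Euclidean space. Then its integral over an affine hyperplane at distance $h>0$ from the origin is $c_j/h$ times its mean over the unit sphere.

**The $k$-plane transform.** This correspondence is standard; see [F1]. If $f(x)=F(x,1)$, then $\|f\|_p=c\|F\|_p$. If $\pi$ has distance $h$ from the origin and $E$ is the span of $\pi\times\{1\}$, then
$$T_kf(\pi)=c(1+h^2)^{-1/2}RF(E),\qquad dE=c(1+h^2)^{-n/2}d\pi .$$
Hence $\|T_kf\|_n=c\|RF\|_n$, and the endpoint $k$-plane inequality [OS, C1] becomes
$$\|RF\|_n\le C\|F\|_{n/m}. \tag{3}$$
This holds for all $1\le m<n$, the case $m=1$ being trivial. Evenness is not needed, since $R$ annihilates odd functions.

Critical points correspond to nonzero even solutions $F\in L^p(S)$, with $\lambda>0$, of
$$F=\lambda N_1(u),\qquad u=R^*N(RF),\qquad N_1(z)=|z|^{a-1}z. \tag{4}$$

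**The paraboloid.** Take $k=d-1$, so that $p=p_0$ and $N_1=N$. In this case we also allow $N_1(z)=N(z)=z^d$. Identify $\xi^\perp$ with $\pm\xi$, so that $R=R^*$ is the Funk transform. Extend its inputs with homogeneity $-d$ and its outputs with homogeneity $-1$.

Put $B(x)=(-2x',\,1,\,|x'|^2-x_d)$. Then
$$A(y)\cdot B(x)=y_d-x_d+|x'-y'|^2 .$$
The plane $\{w_n=1\}\cap B(x)^\perp$ is a graph over $y'$ with area factor $b=(1+4|x'|^2)^{1/2}$. Its distance from the origin is $|B(x)|/b$. Central projection therefore gives
$$T(F\circ A)=c\,(RF)\circ B.$$
Both $A$ and $B$ parametrize affine hyperplanes with constant Jacobian. Duality then gives $T^*(G\circ B)=c\,(RG)\circ A$. So (1) is equivalent to (4), with $\lambda$ multiplied by a positive constant.

Applying $N\circ R$ to (4) shows that $N(RF)$ is critical whenever $F$ is. Rotations also preserve critical points, so a singularity of $F$ can always be moved to a point that corresponds to a point of $\mathbb R^d$.

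## 3. Continuity

**Lemma 4.** If $r>d/k$ and $H\ge0$, then $\|R^*[(RH)^d]\|_\infty\le C\|H\|_r^d$.

*Proof.* Fix $\omega\in S$. The subspaces containing $\omega$ are $\mathbb R\omega\oplus E'$, where $E'$ is a $k$-dimensional subspace of the $d$-dimensional space $\omega^\perp$. Let $R'$ be the corresponding transform in $\omega^\perp$. Polar coordinates about $\omega$ give
$$RH(\mathbb R\omega\oplus E')=c\,R'H_\omega(E'),\qquad H_\omega(\theta)=\int_0^\pi H(\omega\cos\phi+\theta\sin\phi)\sin^{k-1}\phi\,d\phi. \tag{5}$$
Apply (3) with $(d,k)$ in place of $(n,m)$:
$$R^*[(RH)^d](\omega)=c\|R'H_\omega\|_d^d\le C\|H_\omega\|_{d/k}^d\le C\|H_\omega\|_r^d .$$
The measure on $S$ is $c\sin^{d-1}\phi\,d\phi\,d\theta$. Hölder's inequality in $\phi$ gives $\|H_\omega\|_r\le C\|H\|_r$ provided $(k-1-\frac{d-1}r)r'>-1$. This condition is $r>d/k$. ∎

**Proposition 5.** Every solution $F\in L^p(S)$ of (4), with $\lambda\in\mathbb C$, is continuous.

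*Proof.* Put $\gamma=ad>1$ and fix $r>d/k$; note that $r>p$. For $H\ge0$ let $\mathcal SH=(R^*[(RH)^d])^a$. This operator is monotone, and $\mathcal S(H_0+H_1)\le C(\mathcal SH_0+\mathcal SH_1)$. Inequality (3) with its dual, Lemma 4, and Hölder's inequality give, respectively,
$$\|\mathcal SH\|_p\le C\|H\|_p^\gamma,\qquad \|\mathcal SH\|_\infty\le C\|H\|_r^\gamma,\qquad \mathcal S(H_0^{1-\theta}H_1^\theta)\le(\mathcal SH_0)^{1-\theta}(\mathcal SH_1)^\theta. \tag{6}$$
Now take $H=|F|$, so that $H\le C\mathcal SH$.

*Step 1: $H\in L^s$ for some $s>p$.* Let $\varepsilon(t)=\|H1_{H>t}\|_p$. We have
$$H\le Ct^\gamma+C\mathcal S(H1_{H>t}).$$
Where $H>2Ct^\gamma$, the first term can be absorbed into the left side. By (6), there is thus $L\ge1$ with
$$\varepsilon(Lt^\gamma)\le L\varepsilon(t)^\gamma\qquad(t>0).$$
Put $\beta=L^{1/(\gamma-1)}$. Since $\varepsilon(t)\to0$, there are $t_0$ and $\delta>0$ with $\beta t_0>1$ and $\beta\varepsilon(t_0)\le(\beta t_0)^{-\delta}$.

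Define $t_{j+1}=Lt_j^\gamma$, so that $\beta t_{j+1}=(\beta t_j)^\gamma$. By induction, $\beta\varepsilon(t_j)\le(\beta t_j)^{-\delta}$. Monotonicity of $\varepsilon$ gives $\beta\varepsilon(t)\le(\beta t)^{-\delta/\gamma}$ for all $t\ge t_0$. Summing over dyadic level sets proves Step 1.

*Step 2: $H\in L^r$.* Suppose $H\in L^s$ with $p<s<r$, and write $1/s=(1-\theta)/p+\theta/r$. By (6),
$$H\le C\,\big(\mathcal S(H^{s/p})\big)^{1-\theta}\big(\mathcal S(H^{s/r})\big)^\theta\in L^{p/(1-\theta)} .$$
This lowers $1/s$ by $\theta/r$. Since $\theta$ increases with $s$, finitely many repetitions give $H\in L^r$.

*Step 3: continuity.* We have $|N(z)-N(w)|\le C(|z|+|w|)^{d-1}|z-w|$. Hölder's inequality and Lemma 4 give
$$\|R^*N(RF)-R^*N(R\tilde F)\|_\infty\le C(\|F\|_r+\|\tilde F\|_r)^{d-1}\|F-\tilde F\|_r .$$
Approximating $F$ in $L^r$ by continuous functions $\tilde F$ shows that $u$ is continuous. Hence so is $F$. ∎

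This proves Theorem 3(a).

## 4. Solutions are as regular as the nonlinearity

Let $\mathcal B$ be the real Banach space of even continuous functions $S\to\mathbb C$. Define
$$\Pi_Lh(\omega)=c_L\int_S(\omega\cdot\omega')^{2L}h(\omega')\,d\omega',$$
with $c_L$ chosen so that $\Pi_L1=1$. These operators commute with rotations, are contractions on every $L^r$, and take values in the polynomials of degree at most $2L$. As $L\to\infty$ they converge strongly to the identity on $\mathcal B$ and on the even functions in $L^2$.

The next proof combines symmetry with the inverse function theorem, in the spirit of Angenent's parameter trick [An].

**Proposition 6.** Let $\mathcal C$ denote either the real analytic class or $C^{j,1}$ with $j\ge1$. Let $F\in\mathcal B$ solve (4). Suppose that $N$ and $N_1$, as maps of $\mathbb R^2$, are of class $\mathcal C$ near the ranges of $RF$ and $u$ respectively. Then $F$ is of class $\mathcal C$ on $S$.

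*Proof.* Put $\mathcal N(h)=\lambda N_1(R^*N(Rh))$. The ranges of $RF$ and $u$ are compact, so the Taylor expansions of $N$ and $N_1$ are uniform near them. Hence $\mathcal N$ is of class $\mathcal C$ near $F$, as a map into $\mathcal B$. Its derivative has the form
$$D\mathcal N(F)h=V_1R^*(V_2Rh),$$
where $V_1,V_2$ are continuous fields of real $2\times2$ matrices.

This operator is compact. Indeed, (5) and duality in $\omega^\perp$ give
$$R^*(V_2Rh)(\omega)=c\int_S\frac{V(\omega,\omega')\,h(\omega')}{(1-(\omega\cdot\omega')^2)^{(d-k)/2}}\,d\omega' .$$
Here $V(\omega,\omega')$ is the mean of $V_2$ over the subspaces containing both points. It is bounded, and continuous for $\omega'\ne\pm\omega$. The singularity has order $d-k<\dim S$. Cutting it off therefore approximates the operator in norm by operators with continuous kernels.

By compactness, we can fix $L$ with $\|(I-\Pi_L)D\mathcal N(F)\|<1$. By the inverse function theorem, the restriction of
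$$\Phi=I-(I-\Pi_L)\mathcal N$$
to a neighbourhood of $F$ has an inverse of class $\mathcal C$.

For every rotation $\rho$, the function $F\circ\rho$ is a fixed point of $\mathcal N$. Hence $\Phi(F\circ\rho)=(\Pi_LF)\circ\rho$. If $\rho$ is near the identity, then $F\circ\rho$ is near $F$ in $\mathcal B$, and so
$$F\circ\rho=\Phi^{-1}\big((\Pi_LF)\circ\rho\big).$$
Since $\Pi_LF$ is a polynomial, the right side is of class $\mathcal C$ in $\rho$. Evaluate at any $\omega\in S$. The map $\rho\mapsto\rho\omega$ is an analytic submersion, so $F$ is of class $\mathcal C$ near $\omega$. ∎

**Proof of Theorems 1(a), 1(b) and 3(b).** Polynomials are analytic. The map $|z|^{d-1}z$ is homogeneous of degree $d$ and smooth away from $0$, so it is $C^{d-1,1}$. Propositions 5 and 6 give the stated regularity of $F$.

It remains to prove (2). In the analytic case, homogeneity gives $\epsilon>0$ such that the Taylor series of $F$ at any $w\ne0$ converges on the complex ball of radius $\epsilon|w|$ and is bounded there by $C|w|^{-d}$. The polynomial map $A$ satisfies
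$$|A(x+\zeta)-A(x)|\le C|\zeta||A(x)|\qquad(\zeta\in\mathbb C^d,\ |\zeta|\le1).$$
So $f$ extends holomorphically to a ball of fixed radius about each $x$, with bound $C|A(x)|^{-d}$. Cauchy's estimates give (2).

In case (b), use the chain rule. The derivatives of $F$ of order $j\le d$ are $O(|w|^{-d-j})$, and every derivative of $A$ is $O(|A|)$. ∎

## 5. Nonnegative solutions

We prove Theorems 3(c) and 1(d). Testing the equation against a continuous Steiner motion, and studying equality near the axis, are ideas of [MSY]. The graph coordinates and the comparison of linear with quadratic increments also appear in [L]. Here we let the moving intervals overlap, so no flow of sets has to be constructed.

Let $F\ge0$ be a nonzero solution of (4). It is continuous. Any two points of $S$ lie in a common $E\in\mathrm{Gr}$, so $u>0$ everywhere. Hence $\lambda>0$, $F>0$ and $RF>0$. By Proposition 6, $F$ is analytic.

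Extend $F$ with homogeneity $-m$, and let $K=\{F>1\}\cup\{0\}$. For a bounded, compactly supported Borel function $\varphi$ on $\mathbb R^n$, write $\hat\varphi(E)=\int_E\varphi$. Polar coordinates give $\hat1_K=cRF$. Together with (4), they also give
$$\int_{\mathrm{Gr}}\hat1_K^{\,n-1}\,\hat\varphi=c\int_{\mathbb R^n}u(x/|x|)\,|x|^{m-n}\varphi\,dx=c\int_{\mathbb R^n}F^{1/a}\varphi\,dx . \tag{7}$$

Fix a unit vector $e$. At each point of $\partial K=\{F=1\}$, some $\partial_e^jF$ with $j\ge1$ is nonzero. Otherwise analyticity would give $F=1$ on a half-line. By compactness and Rolle's theorem, lines parallel to $e$ meet $\partial K$ in a bounded number of points.

For $y\in e^\perp$, the set $\{s:y+se\in K\}$ therefore consists of boundedly many open intervals. Number them from left to right, with centres $b_i(y)$ and half-lengths $l_i(y)$. For $0\le t\le1$ put
$$\varphi_t(y+se)=\sum_i1_{\{|s-tb_i(y)|<l_i(y)\}},\qquad\Psi(t)=\int_{\mathrm{Gr}}\hat\varphi_t^{\,n}.$$
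Thus $\varphi_1=1_K$.

**Step 1: the increment is quadratic.** Let $t$ be near $1$. The function $\varphi_t-\varphi_1$ is uniformly bounded, has integral zero, and is supported in the shell $\{|F-1|\le C(1-t)\}$. The shell has volume $O(1-t)$. Its sections by the subspaces $E$ have $m$-dimensional volume $O(1-t)$, uniformly in $E$. Hence $\hat\varphi_t-\hat\varphi_1=O(1-t)$, and (7) gives
$$\Psi(t)-\Psi(1)=c\int(F^{1/a}-1)(\varphi_t-\varphi_1)+O((1-t)^2)=O((1-t)^2). \tag{8}$$

**Step 2: a linear lower bound.** Almost every $E$ is a graph $\{y+(\xi\cdot y)e:y\in E'\}$, where $E'\subset e^\perp$ has dimension $m$ and $\xi\in E'$. In these coordinates
$$dE=c(1+|\xi|^2)^{-n/2}d\xi\,dE'.$$
This follows from the usual density $\det(I+Y^{\mathsf T}Y)^{-n/2}$ for graphs of matrices $Y$, by separating one row. The area factor of the graph is $(1+|\xi|^2)^{1/2}$, and its $n$th power cancels the density. Expanding $\hat\varphi_t^{\,n}$ and applying Tonelli's theorem gives
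$$\Psi(t)=c\int dE'\int_{(E')^n}\sum_{i_1,\dots,i_n}|Q_t|\,dy_1\cdots dy_n,$$
where
$$Q_t=\{\xi\in E':\ |\xi\cdot y_j-tb_{i_j}(y_j)|<l_{i_j}(y_j)\text{ for }1\le j\le n\}.$$
For almost every configuration these convex sets are bounded. They satisfy
$$Q_0\supset\tfrac12(Q_1-Q_1),\qquad Q_t\supset tQ_1+(1-t)Q_0 .$$
The Brunn–Minkowski inequality gives $|Q_0|\ge|Q_1|$ and
$$|Q_t|-|Q_1|\ge m(1-t)|Q_1|^{1-1/m}\big(|Q_0|^{1/m}-|Q_1|^{1/m}\big)\ge0 .$$
This also holds when $Q_1$ is empty. Integrate, divide by $1-t$, and use (8). We find that, for almost every configuration,
$$|Q_1|=0\quad\text{or}\quad|Q_1|=|Q_0|. \tag{9}$$

**Step 3: the centres are linear.** The axis $\mathbb Re$ meets $\partial K$ transversally in exactly two points. So for $y$ in a small ball $D\subset e^\perp$ about $0$ there is just one interval. Its centre $b(y)$ and half-length $l(y)$ are analytic, with $b(0)=0$ and $l(0)>0$.

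Let $\Omega$ be the set of configurations $(E',y_1,\dots,y_n)$ with $y_j\in D\setminus\{0\}$ such that:

- $y_1,\dots,y_m$ is a basis of $E'$;
- $|b(y_j)|<l(y_j)$ for all $j$;
- the vectors $\xi_j=l(y_j)y_j/|y_j|^2$ satisfy $|\xi_j\cdot y_i|<l(y_i)$ for $i\ne j$.

The set $\Omega$ is open. It is nonempty because $m\ge2$: take pairwise nonparallel vectors of equal, sufficiently small length, the first $m$ forming a basis.

On $\Omega$ we have $0\in Q_1$, so (9) gives $|Q_1|=|Q_0|$ almost everywhere there. By the equality case of Brunn–Minkowski, $-Q_1$ is a translate of $Q_1$. Hence $Q_1=Q_0+\xi_0$ for some $\xi_0$. Since $s\xi_j\in Q_0$ for $|s|<1$,
$$|\xi_0\cdot y_j-b(y_j)+s\,l(y_j)|<l(y_j)\qquad(|s|<1).$$
It follows that $b(y_j)=\xi_0\cdot y_j$ for all $j$.

The first $m$ of these equations determine $\xi_0$ continuously from $y_1,\dots,y_m$. Thus $b(y_n)=\xi_0\cdot y_n$ on all of $\Omega$. Because $n>m$, we can dilate $y_n$ alone, which gives $y\cdot\nabla b(y)=b(y)$ at $y=y_n$. These points fill an open subset of $D$. By analyticity the identity holds on $D$, and the Taylor series at $0$ shows that $b$ is linear.

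**Step 4: $K$ is an ellipsoid.** Extend $b$ linearly to $e^\perp$, and put
$$\tau_e(y+se)=y+(2b(y)-s)e.$$
This linear map fixes a hyperplane and sends $e$ to $-e$. It maps an open piece of $\partial K$ into $\partial K$. By homogeneity and analyticity, $F\circ\tau_e=F$.

The group of linear maps preserving $F$ is compact, so it preserves an inner product. For that inner product, $\tau_e$ is the orthogonal reflection along $e$. Since $e$ was arbitrary, these reflections generate the whole orthogonal group. Hence $F(w)=|Mw|^{-m}$ for some invertible $M$. These functions are the extremizers found in [C2, Dr, F1]. ∎

## 6. Sign-changing solutions

From now on $k=d-1$, $p=n/d$ and $N(z)=|z|^{d-1}z$.

We use the following facts about cosine transforms [OPR]. For $0<\operatorname{Re}z\le n/2$, let $\mathcal C_z$ annihilate odd functions and multiply spherical harmonics of degree $2j$ by
$$(-1)^j\frac{\Gamma(j+z/2)}{\Gamma(j+(n-z)/2)} .$$
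For $\operatorname{Re}z<1$ it has the kernel $c\,\frac{\Gamma(z/2)}{\Gamma((1-z)/2)}|x\cdot y|^{-z}$. Also $\mathcal C_1=cR$. In terms of rising factorials, $R$ multiplies harmonics of degree $2j$ by
$$(-1)^j\,\frac{(1/2)_j}{(d/2)_j}. \tag{10}$$
So $R$ is injective on even functions and compact on $L^2$. In particular,
$$\|(I-\Pi_L)R\|_{L^2\to L^2}\to0. \tag{11}$$

We recover compactness at the critical exponent from symmetry, as Ding [Di] did for the Yamabe equation. The proof refines the interpolation argument of [OS].

**Lemma 7.** Let $\mathcal G\subset SO(n)$ be a closed connected subgroup acting irreducibly on $\mathbb R^n$. Then $R:L^p\to L^n$ is compact on $\mathcal G$-invariant functions.

*Proof.* For $x,y\in S$, the analytic function $g\mapsto x\cdot gy$ is not identically zero on $\mathcal G$, by irreducibility. So near each $(g,x,y)$, in a chart for $\mathcal G$, either this function or one of its directional derivatives of finite order is bounded away from zero.

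On an interval where $|\phi^{(j)}|\ge1$, one has $|\{|\phi|<\delta\}|\le C_j\delta^{1/j}$. Fubini's theorem and compactness now give $|\{g:|x\cdot gy|<\delta\}|\le C\delta^c$, uniformly in $x,y$. Hence, for some $0<\epsilon<1/2$,
$$\sup_{x,y\in S}\int_{\mathcal G}|x\cdot gy|^{-\epsilon}\,dg<\infty .$$

Let $\mathcal A$ denote averaging over $\mathcal G$. By this bound and Stirling's formula, $\mathcal C_z\mathcal A:L^1\to L^\infty$ is uniformly bounded on the line $\operatorname{Re}z=\epsilon$.

On the strip $\epsilon\le\operatorname{Re}z\le n/2$, the multipliers have modulus $|\Gamma(\sigma)/\Gamma(\sigma+\eta)|$, where $\sigma=j+z/2$ and $\eta=n/2-\operatorname{Re}z$. By the beta integral, this is at most $\Gamma(\epsilon/2)/\Gamma(\epsilon/2+\eta)$. So the family is uniformly bounded on $L^2$ throughout the strip.

Stein's interpolation theorem at $z=1$ gives
$$R\mathcal A:L^{q'}\to L^q,\qquad q=\frac{n-2\epsilon}{1-\epsilon}>n.$$
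Interpolating with (11) shows that $\|(I-\Pi_L)R\mathcal A\|_{L^p\to L^n}\to0$. Each $\Pi_L$ has finite rank, so the lemma follows. ∎

**Proof of Theorem 2(a).** For $n\ge5$ there is a group as in Lemma 7 that is not transitive on $S$.

- For odd $n$, take the irreducible $n$-dimensional real representation of $SO(3)$. Its orbits have dimension at most $3$.
- For $n=2l\ge6$, take $U(1)\cdot SO(l)$ acting on $\mathbb C^l$. It preserves $|\sum z_j^2|$.

Let $X$ be the space of real, even, invariant functions in $L^p$. It is infinite-dimensional, since it contains all powers of a nonconstant continuous function. On $X$ consider
$$J(F)=\tfrac1p\|F\|_p^p-\tfrac1n\|RF\|_n^n .$$
Its gradient $|F|^{p-2}F-RN(RF)$ is even and invariant, so its norm as a functional on $X$ equals its $L^n$ norm. Critical points in $X$ therefore solve (4).

Palais–Smale sequences are bounded, because
$$J(F)-\tfrac1nJ'(F)F=(\tfrac1p-\tfrac1n)\|F\|_p^p.$$
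Along such a sequence, $F_j=N(RN(RF_j)+o(1))$ with the error in $L^n$. Lemma 7 then gives a convergent subsequence.

Thus $J$ is an even $C^1$ functional satisfying the Palais–Smale condition, and $J(0)=0$. It has a positive lower bound on a small sphere. By injectivity of $R$, it tends to $-\infty$ on every finite-dimensional subspace. Under these hypotheses the symmetric mountain pass theorem [Ra, Theorem 9.12] gives critical points $F_j$ with $J(F_j)\to\infty$.

They satisfy $\|RF_j\|_n^n=\|F_j\|_p^p\to\infty$, so $\|RF_j\|_n/\|F_j\|_p\to0$. By Theorem 1(d), all but finitely many change sign. ∎

## 7. Proof of Theorem 1(c)

Let $d$ be even. Suppose a $C^1$ function $v$ has a *simple zero*, meaning a zero at which $\nabla v\ne0$. Along a suitable smooth curve through that point,
$$N(v)=b|t|^{d-1}t+o(|t|^d),\qquad b\ne0.$$
Then $N(v)/t^d$ has different one-sided limits at $0$, so $N(v)\notin C^d$.

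If $F$ is critical, then $RF$ is $C^1$ by Theorem 1(b), and $N(RF)$ is critical. It therefore suffices to find a critical $F$ for which $RF$ has a simple zero.

### 7.1. The cases $d=2$ and $d\ge6$

Write $x=(x_1,x_2,x_3)\in\mathbb C\times\mathbb R\times\mathbb R^{d-2}$ and $r_i=|x_i|$. When $d=2$, omit the third component throughout. Put
$$\chi(x)=\frac{x_1}{|x_1|}\operatorname{sgn}x_2 .$$
Let $X\subset L^p(S)$ consist of the functions $\chi(x)h(r)$. They are even, and both $R$ and $N$ preserve this form.

Suppose $F$ maximizes $\|RF\|_n/\|F\|_p$ on $X$. The gradient of the functional at $F$ has the same form and annihilates $X$, so it vanishes. Hence $F$ is critical.

*The kernel.* Write $s_i=|\xi_i|$ and $rs=(r_is_i)_i$. For continuous $F$,
$$RF(\xi)=c\lim_{\epsilon\to0}\epsilon^{-1}\int_{S\cap\{|x\cdot\xi|<\epsilon\}}F.$$
Take $F=\chi h$ with $h$ continuous and supported where all $r_i>0$. Averaging over the directions of $x_1,x_2,x_3$ gives
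$$R(\chi h)(\xi)=-c\,\chi(\xi)\int_S\kappa(rs)h(r)\,dx . \tag{12}$$
For $d=2$,
$$\kappa(t)=\frac{t_2}{t_1}(t_1^2-t_2^2)^{-1/2}\,1_{t_2<t_1}.$$
For $d\ge6$,
$$\kappa(t)=\frac1{t_3}\int_0^{\pi/2}\Big[\psi\Big(\frac{t_1\cos\theta-t_2}{t_3}\Big)-\psi\Big(\frac{t_1\cos\theta+t_2}{t_3}\Big)\Big]\cos\theta\,d\theta .$$
Here $\psi(\sigma)=(1-\sigma^2)_+^{(d-5)/2}$ is, up to a constant, the density of one coordinate on $S^{d-3}$. It is even, and $\psi'<0$ on $(0,1)$.

In both cases $\kappa\ge0$. Moreover, with the other variables fixed and positive,
$$\liminf_{t_2\downarrow0}\kappa(t)/t_2>0. \tag{13}$$
This is immediate for $d=2$, and follows from Fatou's lemma for $d\ge6$.

*Existence of a maximizer.* Let $\mathbb A$ be the multiplicative group of positive vectors $r$ modulo scalars. It is isomorphic to $\mathbb R$ or $\mathbb R^2$. Put $W(r)=r_1^2r_2r_3^{d-2}$. For $H(r)$ homogeneous of degree $-n$, polar coordinates give $\int_SH=c\int_{\mathbb A}HW$, with Haar measure on $\mathbb A$.

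Write $R(\chi h)=-\chi g$, with $h$ and $g$ homogeneous of degrees $-d$ and $-1$. The norms of $\chi h$ and $\chi g$ are constant multiples of $\|hW^{1/p}\|_{L^p(\mathbb A)}$ and $\|gW^{1/n}\|_{L^n(\mathbb A)}$. Formula (12) becomes
$$(gW^{1/n})(s)=c\int_{\mathbb A}(\kappa W^{1/n})(rs)\,(hW^{1/p})(r)\,dr .$$
After the substitution $r\mapsto r^{-1}$, this is a convolution.

We claim that $\kappa W^{1/n}\in L^{n/2}(\mathbb A)$. For $d=2$ it equals $\tau^{4/3}(1-\tau^2)^{-1/2}1_{\tau<1}$ with $\tau=t_2/t_1$. This lies in $L^{3/2}(d\tau/\tau)$.

For $d\ge6$, normalize $\max t_i=1$. Then
$$\kappa(t)\le t_3^{-1}\big|\{\theta\in[0,\tfrac\pi2]:|t_1\cos\theta-t_2|\le t_3\}\big|\le Ct_3^{-1/2}.$$
The last bound is trivial if $t_3\ge1/2$. If $t_3<1/2$, the set is empty unless $t_1\ge1/2$, and then $\cos\theta$ is confined to an interval of length $4t_3$. Thus
$$\kappa W^{1/n}\le C\,t_1^{2/n}\,t_2^{1/n}\,t_3^{1/2-3/n}.$$
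All three exponents are positive because $n\ge7$. So the kernel decays exponentially in logarithmic coordinates, which proves the claim.

Since $1/p+2/n=1+1/n$, Young's inequality extends (12) to all of $X$, for almost every $\xi$. Kalachev and Sadov [KS] proved that convolution with any kernel in $L^b(\mathbb R^j)$ attains its norm from $L^p$ to $L^q$, whenever $1<p,b,q<\infty$ and $1/p+1/b=1+1/q$. So there is a maximizer $F=\chi h$. Since $\kappa\ge0$, we may take $h\ge0$.

*A simple zero.* The $C^1$ function $RF$ is odd in $\xi_2$, so it vanishes at $\xi_2=0$. Fix nonzero $\xi_1,\xi_3$ for which (12) holds for almost every $\xi_2$. Along a sequence of such $\xi_2\downarrow0$, Fatou's lemma and (13) give
$$\liminf|RF(\xi)|/\xi_2>0.$$
So the zero is simple.

### 7.2. The case $d=4$

Identify $\mathbb R^5$ with the traceless symmetric $3\times3$ matrices, on which $SO(3)$ acts irreducibly by conjugation. A matrix $x$ of norm one has eigenvalues $\sqrt{2/3}\cos(\vartheta+2\pi i/3)$ for $i=0,1,2$, with $0\le\vartheta\le\pi/3$. Put
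$$s=3\sqrt6\det x=\cos3\vartheta .$$
The circle of diagonal matrices has arclength parameter $\vartheta$ and meets the orbits orthogonally. The volume of an orbit is proportional to the product of the eigenvalue gaps, hence to $\sin3\vartheta$.

It follows that $s$ is uniformly distributed on $[-1,1]$, and that the Laplacian acts on functions of $s$ as $9\,\partial_s(1-s^2)\partial_s$. Thus the Legendre polynomial $P_{2j}(s)$ is a spherical harmonic of degree $6j$. By (10) and the triplication formula, $R$ multiplies it by
$$(-1)^j\frac{(1/2)_{3j}}{(2)_{3j}}=(-1)^j\frac{(1/2)_j}{(1)_j}\cdot\frac{(1/6)_j}{(2/3)_j}\cdot\frac{(5/6)_j}{(4/3)_j}. \tag{14}$$

Regard an even function of $s$ also as a zonal function on $S^2$, with $s=y_3$. The first factor in (14), with its sign, is the multiplier of the Funk transform on $S^2$:
$$R_0h(s)=\frac2\pi\int_0^{\pi/2}h\big(\sqrt{1-s^2}\cos\phi\big)\,d\phi .$$
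The other two factors are the $j$th moments of beta distributions with parameters $(\frac16,\frac12)$ and $(\frac56,\frac12)$. Their product is therefore $\int r^{2j}d\nu(r)$ for a probability measure $\nu$ on $(0,1)$. Let $\mathcal P_r$ be the Poisson operator on $S^2$. By density, on even functions of $s$,
$$R=\int\mathcal P_rR_0\,d\nu(r). \tag{15}$$

*An invariant cone.* Let $\mathcal K\subset L^p$ be the closed convex cone of real even functions of $s$ that are nondecreasing on $(0,1)$. The formula for $R_0$ shows that $-R_0$ preserves $\mathcal K$. We claim that
$$(\mathcal P_rh)'>0\text{ on }(0,1)\quad\text{if }h\in\mathcal K\text{ is nonconstant and }0<r<1. \tag{16}$$

Let $H$ be the harmonic extension of $h$ to the unit ball of $\mathbb R^3$, and put $Z=(y_1\partial_3-y_3\partial_1)H$. Then $Z$ is harmonic and odd in each of $y_1$ and $y_3$. For $|y|=1$ it satisfies $Z(ry)=y_1(\mathcal P_rh)'(y_3)$.

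If $h$ is a polynomial, the maximum principle gives $Z\ge0$ in the quarter ball $y_1,y_3>0$. The polynomials in $\mathcal K$ are dense in $\mathcal K$, by Bernstein approximation in the variable $s^2$. So $Z\ge0$ there for every $h\in\mathcal K$. The strong maximum principle gives (16). In particular, (15) shows that $-R$ preserves $\mathcal K$.

*A critical point in the cone.* We now maximize under the monotonicity constraint, a device used for Neumann problems in [ST]. Let
$$\mu=\max\{-\langle RF,F\rangle:\ F\in\mathcal K,\ \|F\|_p\le1\}.$$
The maximum is attained, by Lemma 7 and weak compactness. Testing with $P_2$ shows that $\mu>0$.

Let $F$ be a maximizer, and put $v=-RF/\mu\in\mathcal K\cap L^n$. For $H\in\mathcal K$ and $t>0$,
$$-\langle R(F+tH),F+tH\rangle\le\mu(1+t\|H\|_p)^2 .$$
Letting $t\downarrow0$ gives $\langle v,H\rangle\le\|H\|_p$. The choice $H=N(v)\in\mathcal K$ gives $\|v\|_n\le1$. But $\langle v,F\rangle=1=\|F\|_p$, so equality holds in Hölder's inequality, and $F=N(v)$. Therefore $F$ solves (4) with $\lambda=\mu^{-d(d+1)}$.

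Since $\langle RF,F\rangle<0$, both $F$ and $v$ change sign. So the $C^1$ function $v$ vanishes at some $s_0\in(0,1)$. The function $h=-R_0F/\mu\in\mathcal K$ is continuous, and it is nonconstant because $v$ is. Now (15), (16) and Fatou's lemma give $v'(s_0)>0$. As $\nabla s\ne0$ where $s=s_0$, this is a simple zero of $RF$. ∎

## 8. Proof of Theorem 2(b)

After multiplying $F$ by a positive constant, we have
$$F=N(u),\qquad u=RG,\qquad G=N(v),\qquad v=RF.$$
All four functions are real and smooth. Let $Y$ be the vector field generating rotations in a fixed two-plane. It commutes with $R$.

The key observation is that $|Y^jF|=|Y^j(u^d)|$ everywhere. This holds on $\{u\ne0\}$, where locally $F=\pm u^d$. It extends to the closure of that set by continuity, and both sides vanish on the interior of $\{u=0\}$. Likewise $|Y^jG|=|Y^j(v^d)|$.

Put $F_j=Y^jF/j!$ and $G_j=Y^jG/j!$, and define
$$b_j=\|F_j\|_\infty+\|G_j\|_\infty,\qquad q_j=\sum_{\substack{j_1+\dots+j_d=j\\ \text{all }j_i<j}}b_{j_1}\cdots b_{j_d}.$$
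Constants below are independent of $j\ge1$. Leibniz's rule gives
$$|F_j|\le C|RG_j|+q_j,\qquad|G_j|\le C|RF_j|+q_j .$$
Substituting these into each other gives $|F_j|\le C\,R^2|RG_j|+Cq_j$, and the same with $F$ and $G$ exchanged. By Lemma 4 and Jensen's inequality, $R^2$ maps $L^3$ to $L^\infty$. Hence
$$b_j\le C(\|RF_j\|_3+\|RG_j\|_3)+Cq_j .$$

By (11) and Hölder's inequality, $\|(I-\Pi_L)R\|_{L^\infty\to L^3}\to0$. For a large fixed $L$, the contribution of $(I-\Pi_L)R$ can thus be absorbed into the left side. The remaining terms are the norms of $Y^j\Pi_LRF/j!$ and $Y^j\Pi_LRG/j!$. They are at most $C^j$, because $Y$ preserves the finite-dimensional range of $\Pi_L$. Therefore
$$b_j\le C^j+Cq_j .$$

By induction, $b_j$ is at most the $j$th coefficient of the formal series $\beta(t)$ determined by $\beta(0)=0$ and
$$\beta=\frac{Ct}{1-Ct}+C\big[(b_0+\beta)^d-b_0^d-d\,b_0^{d-1}\beta\big].$$
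This series converges near $0$, by the analytic implicit function theorem. So $b_j$ grows at most exponentially. Hence $F$ and $u$ are analytic along the great circle in the chosen plane.

On that circle $(F-u^d)(F+u^d)=0$, so one factor vanishes identically. Since $d$ is even, $F$ does not change sign there. The plane was arbitrary, and any two points lie on a great circle. Hence $F\ge0$ or $F\le0$ on $S$, and Theorem 1(d) shows that $f$ is an extremizer.

For the last assertion, take a sign-changing $F$ from Theorem 2(a). One of the real critical points $F$ and $N(RF)$ is not smooth, and a rotation moves a singular point into $\mathbb R^d$. ∎

## References

[An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[C1] M. Christ, *Estimates for the k-plane transform*, Indiana Univ. Math. J. 33 (1984), 891–910.

[C2] M. Christ, *Extremizers of a Radon transform inequality*, arXiv:1106.0719.

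[CX] M. Christ and Q. Xue, *Smoothness of extremizers of a convolution inequality*, arXiv:1012.5458.

[Di] W.-Y. Ding, *On a conformally invariant elliptic equation on $\mathbb R^n$*, Comm. Math. Phys. 107 (1986).

[Dr] A. Drouot, *Best constant and value of extremizers for a k-plane transform inequality*, arXiv:1111.5061.

[F1] T. Flock, *Uniqueness of extremizers for an endpoint inequality of the k-plane transform*, arXiv:1307.6551.

[F2] T. Flock, *Smoothness of extremizers for certain inequalities of the Radon transform*, arXiv:2508.00783.

[Ga] Y. Galanos, *Euler–Lagrange flow monotonicity for the Radon transform*, arXiv:2610.39818.

[KS] G. Kalachev and S. Sadov, *On maximizers of a convolution operator in $L_p$-spaces*, Sb. Math. 210 (2019); arXiv:1712.08836.

[L] Y. Lin, *Fixed and periodic points of bi-dual intersection operators*, arXiv:2611.23812.

[MSY] E. Milman, S. Shabelman and A. Yehudayoff, *Fixed and periodic points of the intersection body operator*, Invent. Math. 241 (2025), 509–558.

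[OPR] G. Ólafsson, A. Pasquale and B. Rubin, *Analytic and group-theoretic aspects of the cosine transform*, arXiv:1209.1822.

[OS] D. Oberlin and E. M. Stein, *Mapping properties of the Radon transform*, Indiana Univ. Math. J. 31 (1982).

[Ra] P. Rabinowitz, *Minimax Methods in Critical Point Theory with Applications to Differential Equations*, CBMS 65, Amer. Math. Soc., 1986.

[ST] E. Serra and P. Tilli, *Monotonicity constraints and supercritical Neumann problems*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011).
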